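# Unspanned components of moduli of Brill–Noether pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G_\alpha(n,d,l)$ be the moduli space of $\alpha$-stable pairs of rank $n$ and degree $d$ with $l$ sections on a general curve of genus $g$, with $\alpha$ small. Butler conjectured that a general pair with $l>n$ is spanned. For $l=n+1$ this would make $G_\alpha(n,d,n+1)$ birational to the variety $G^n_d$ of linear series. We disprove this case of the conjecture in every genus $g\ge 49$. The space $G_\alpha(n,d,n+1)$ and the corresponding Brill–Noether locus can be reducible already for $n$ close to $\sqrt{2g}$. For $g\ge529$ they are reducible in every large rank, over an interval of slopes, and their dimension exceeds the expected one by a multiple of $n^2$.

## Introduction

Throughout, $C$ is a smooth connected complex projective curve of genus $g\ge2$, with canonical bundle $K$. It is a *Petri curve* if $H^0(L)\otimes H^0(K\otimes L^{-1})\to H^0(K)$ is injective for every line bundle $L$. A general curve is Petri. The locus $W^r_{n,d}$ of stable bundles of rank $n$ and degree $d$ with at least $r+1$ sections has expected dimension
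$$\rho(r,n,d)=n^2(g-1)+1-(r+1)\bigl(r+1-d+n(g-1)\bigr).$$

A *pair* (or coherent system) of type $(n,d,l)$ is a bundle $E$ of rank $n$ and degree $d$ together with an $l$-dimensional subspace $V\subseteq H^0(E)$. We write $G_\alpha(n,d,l)$ for the moduli space of $\alpha$-stable pairs, and we always take $\alpha>0$ small. Then every pair with $E$ stable is $\alpha$-stable, and every $\alpha$-stable pair has $E$ semistable. Each component has dimension at least $\rho(l-1,n,d)$ [5].

**Definition.** A pair is *spanned* if $V\otimes\mathcal O_C\to E$ is onto, and *generically spanned* if the cokernel is torsion. The spanned pairs form an open subset $S_\alpha(n,d,l)\subseteq G_\alpha(n,d,l)$.

**Definition.** Let $(E,V)$ be spanned, with $H^0(E^*)=0$, and let $M_{V,E}$ be the kernel of the evaluation map. The *dual span* of $(E,V)$ is $(M_{V,E}^*,V^*)$. This operation is an involution. We write $M_E$ when $V=H^0(E)$.

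Butler [8] made two conjectures for a general curve and $l>n$. The first says that $S_\alpha(n,d,l)$ is dense in $G_\alpha(n,d,l)$. The second says that the dual span is birational on $S_\alpha(n,d,l)$. His model case was $l=n+1$, where the dual span is a classical linear series and the expected dimension is
$$\rho:=\rho(n,n,d)=\rho(n,1,d)=g-(n+1)(g-d+n).$$
Much is known in this case when $C$ is general and $\rho>0$.

1. The second conjecture holds for $g\ge3$. After the work of Butler and of Bhosle, Brambila-Paz and Newstead [3], Farkas and Larson [9, Theorem 1.3] proved that the kernel bundle of a general linear series is stable.
2. The space $G_\alpha(n,d,n+1)$ is irreducible if $d\le g+n$ [7] or $d\le2n$ [6].
3. For *large* values of the stability parameter, the moduli space is smooth and irreducible and its general member is spanned [5], [2, Theorem 3.1].

What remained was density for small $\alpha$, the difficulty that Butler singled out in [8, Remark 1]. We show that density fails.

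**Main Theorem.** *Let $C$ be a Petri curve of genus $g$, and let $a\ge2$ be an integer with $a^2\le g$. Put*
$$\mu_0=\frac{g-1}{a-1},\qquad \mu_1=a+\frac{g-3}{4a}-\frac{a+1}{8}.$$
*There is a constant $c>0$, depending only on $g$, with the following property. Suppose that $d>\mu_0n$ and that one of these conditions holds:*

1. *$n=2a-1$ and $x:=\binom{n+1}{2}+3g-4-2d\ge0$;*
2. *$x:=\frac na(\mu_1n-d-c)\ge0$.*

*Then $G_\alpha(n,d,n+1)$ has a component of dimension at least $\rho+x$ containing no generically spanned pair, and $\dim W^n_{n,d}\ge\rho+x$. If $C$ is general, both $G_\alpha(n,d,n+1)$ and $W^n_{n,d}$ are reducible.*

**Remark 1.** In case 1, write $d=2g-2+q$. The conditions become
$$\frac{2(g-1)}{n-1}<q\le\frac12\left(\binom{n+1}{2}-g\right).$$
They hold with $q=n-3$ whenever $n$ is odd and $(n+1)^2/4\le g\le(n-2)^2/2$. For $n\ge15$ these ranges cover all $g\ge64$. For $49\le g\le63$ one can take $n=13$ and $q=11$. So there is a counterexample in every genus $g\ge49$.

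For case 2, take $a=\lfloor\sqrt g\rfloor$ and write $g=a^2+s$ with $0\le s\le2a$. Then
$$\mu_1-\mu_0=\frac{a-9}{8}+\frac{s-3}{4a}-\frac{s}{a-1}.$$
This is positive for $a\ge23$, that is, for $g\ge529$. For large $g$ the interval $(\mu_0,\mu_1)$ is approximately $(\sqrt g,\frac98\sqrt g)$.

**Remark 2.** Butler assumed $g\ge n^2-1$, and suspected that this came only from his proof. For the spanned pairs he was right. For the whole moduli space, Remark 1 shows that a sufficient condition of the form $g\ge g(n)$ must have $g(n)>(n-2)^2/2$ for odd $n\ge11$. We do not decide whether density holds for $g\ge n^2-1$, and we do not classify the extra components.

**Remark 3.** Components of excess dimension are known for other numbers of sections. Mukai [12] and Bertram–Feinberg [4] found that rank two bundles with canonical determinant move in unexpectedly large families. Newstead [13] and Bajravani–Hitching [1] obtained such components in rank two and for symplectic bundles. Our argument transfers excess of this kind to bundles with $n+1$ sections. We take the dual span $F$ of a bundle of slope $g-1$, and enlarge $F$ to a stable bundle without adding sections.

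**Question.** On a general curve with $g>\binom{n+1}{2}$, is $S_\alpha(n,d,n+1)$ dense in $G_\alpha(n,d,n+1)$?

## §1 Stability Results

We need two stability statements. The first places a given semistable bundle inside a stable one. Its proof uses the familiar first-order obstruction to deforming a destabilizing subbundle.

**Theorem 2.** *Let $F$ be a semistable bundle of rank $m$ and degree $e$. Let $n>m$ and $d$ satisfy*
$$\frac dn>\frac em,\qquad (n-m)(g-1)>m.$$
*If $Q$ is a general bundle of rank $n-m$ and degree $d-e$, then a general extension*
$$0\to F\to E\to Q\to0$$
*is stable.*

*Proof of Theorem 2.* With $F$ fixed, these extensions form a smooth irreducible stack. Its space of first-order deformations at a given extension is $\operatorname{Ext}^1(Q,E)$. Choose a versal family over a smooth variety $T$, with every $Q$ semistable, and put $\mu=d/n$.

Suppose that no member is stable. Then each member has an exact sequence of nonzero bundles
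$$0\to E'\to E\to E''\to0$$
with $E''$ semistable of slope at most $\mu$. Some component of the relative Quot scheme of such quotients dominates $T$. Give it the reduced structure. By generic smoothness, at a general point every tangent vector to $T$ lifts to this component. Hence the composite
$$\operatorname{Ext}^1(Q,E)\to\operatorname{Ext}^1(E,E)\to\operatorname{Ext}^1(E',E'')\tag{1}$$
is zero.

Put $F'=F\cap E'$ and $Q'=E'/F'\subseteq Q$. Let $f$, $u$, $t$ be the ranks of $F'$, $Q'$, $E''$. The map (1) factors through $\operatorname{Ext}^1(Q,E)\to\operatorname{Ext}^1(Q',E'')$, which is onto because $C$ is a curve. So $\operatorname{Ext}^1(Q',E'')\to\operatorname{Ext}^1(E',E'')$ is zero, and the long exact sequence gives
$$\dim\operatorname{Ext}^1(Q',E'')\le\dim\operatorname{Hom}(F',E'').\tag{2}$$

Since $\mu(E')\ge\mu$, we have
$$\deg Q'\ge(f+u)\mu-\deg F'.\tag{3}$$
By Riemann–Roch and $\mu(E'')\le\mu$, the left side of (2) is therefore at least
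$$t\bigl(f\mu-\deg F'+u(g-1)\bigr).$$

To bound the right side, note that a semistable bundle $G$ of slope at most $y$, where $y\ge0$, satisfies $h^0(G)\le(1+y)\operatorname{rank}G$. Indeed, the subsheaf $G_0$ spanned by its sections contains a trivial subsheaf of full rank, so $h^0(G_0)\le\operatorname{rank}G_0+\deg G_0$.

Let $F_i$ be a Harder–Narasimhan factor of $F'$. Then $F_i^*\otimes E''$ is semistable of slope at most $\mu-\mu(F_i)$, and this number is positive. Summing over $i$, the right side of (2) is at most $t(f\mu-\deg F'+f)$. Thus
$$u(g-1)\le f.\tag{4}$$

On the other hand, (3) and the semistability of $F$ and $Q$ give
$$u\bigl(\mu(Q)-\mu\bigr)\ge f\bigl(\mu-\mu(F)\bigr).$$
Since $(n-m)(\mu(Q)-\mu)=m(\mu-\mu(F))>0$, this says $um\ge f(n-m)$. As $E'\ne0$, it follows that $u>0$ and $f\le um/(n-m)<u(g-1)$. This contradicts (4). ∎

The second statement provides the bundles from which we build $F$. Its stability assertion is a case of [8, Theorem 2], and we include the short argument.

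**Lemma 1.** *Let $C$ be Petri, and let $a\ge2$ with $a^2\le g$. There is a line bundle $L$ of degree $g-1$ such that $L$ and $L'=K\otimes L^{-1}$ are spanned, are not isomorphic, and have exactly $a$ independent sections each. The bundles $M_L^*$ and $M_{L'}^*$ are stable of slope $\mu_0$, and $h^0(M_L^*)=h^0(M_{L'}^*)=a$.*

*Proof of Lemma 1.* The variety $W^{a-1}_{1,g-1}$ is nonempty, has pure dimension $g-a^2$, and is preserved by $L\mapsto L'$. The loci $W^a_{1,g-1}$ and $W^{a-1}_{1,g-2}+C$ have smaller dimension or are empty. So for general $L$, both $L$ and $L'$ are spanned and have $h^0=a$. If $L\cong L'$, the Petri map would kill $\bigwedge^2H^0(L)$.

Let $R$ be a quotient bundle of $M_L^*$ of rank $s$, where $0<s<a-1$. It is spanned, and $H^0(R^*)=0$. The dual span of $s+1$ general sections shows that $h^0(\det R)\ge s+1$. The Brill–Noether inequality then gives
$$\mu(R)\ge1+\frac g{s+1}>\frac{g-1}{a-1}.$$
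So $M_L^*$ is stable.

Now let $V\subseteq H^0(M_L^*)$ be any spanning subspace of dimension $a$. Its dual span is $L$ with $a$ independent sections, so it is $(L,H^0(L))$. Hence $(M_L^*,V)\cong(M_L^*,H^0(L)^*)$. A stable bundle has only scalar automorphisms, so $V=H^0(L)^*$. Spanning is an open condition on $V$, and therefore $h^0(M_L^*)=a$. The same arguments apply to $L'$. ∎

## §2 Main Results

By a *family* we mean an irreducible constructible subset of the stack of vector bundles. Its dimension is the stack dimension: the number of moduli minus the dimension of the automorphism group of a general member.

**Lemma 2.** *Let $\mathcal F$ be a family of dimension $\delta$ of spanned semistable bundles of rank $m$ and degree $e$, each with $h^0\ge n+1$. Assume that*
$$n>m,\qquad\frac dn>\frac em,\qquad(n-m)(g-1)>m,\qquad d-e\le(n-m)(g-1).\tag{5}$$
*Then $W^n_{n,d}$ contains a constructible set of dimension*
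$$D=1+\delta+n(n-m)(g-1)+md-ne\tag{6}$$
*consisting of bundles whose sections span a subbundle of rank $m$.*

*Proof of Lemma 2.* Consider the extensions $0\to F\to E\to Q\to0$ with $F\in\mathcal F$ and $Q$ a bundle of rank $n-m$ and degree $d-e$. They form an irreducible stack of dimension
$$\delta+(n-m)^2(g-1)-\chi(Q^*\otimes F)=\delta+n(n-m)(g-1)+md-ne.$$
By Theorem 2, the general $E$ is stable.

By the last condition in (5), some sum of line bundles with the rank and degree of $Q$ has no sections. So the general $Q$ has none. Then $H^0(E)=H^0(F)$, and $F$ is the subbundle spanned by $H^0(E)$. Thus $E$ determines the extension, and every automorphism of $E$ preserves it. The bundles $E$ therefore form a family of the same dimension. Passing to the moduli space of stable bundles adds $1$. ∎

*Proof of Main Theorem.* Fix $L$ and $L'$ as in Lemma 1. Suppose that $N$ is a spanned bundle with $H^0(N^*)=0$, and that $F=M_N^*$ satisfies $h^0(F)=h^0(N)$. Then $N=M_F^*$. On such bundles the dual span preserves isomorphism classes and automorphism groups, so it preserves the dimension of a family. We now construct a family of such $N$ in each case.

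*Case 1.* We use the following theorem of Mukai and Bertram–Feinberg, in the form proved by Osserman [14, Theorem 1.1]. It has no stability hypothesis.

> Consider the stack of triples consisting of a rank two bundle $N$, an isomorphism $\det N\cong K$, and a $k$-dimensional subspace of $H^0(N)$. Every irreducible component has dimension at least $3g-3-\binom{k+1}{2}$.

Take $k=2a=n+1$, and choose a component through $L\oplus L'$. By Lemma 1 and semicontinuity, its general member has the following properties:

- $N$ is spanned, $H^0(N^*)=0$ and $h^0(N)=2a$;
- $F=M_N^*$ is semistable and $h^0(F)\le2a$.

Since $H^0(N)^*\subseteq H^0(F)$, we have $h^0(F)=2a$. Forgetting the isomorphism $\det N\cong K$ lowers the dimension by one. So we obtain a family $\mathcal F$ with
$$m=n-1,\qquad e=2g-2,\qquad\delta\ge3g-4-\binom{n+2}{2}.$$

We check (5). We have $e/m=\mu_0<d/n$ and $g-1\ge a^2-1>2a-2=m$. The condition $x\ge0$ gives
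$$d-e\le\tfrac12(2a^2-a-g)\le g-1.$$
Lemma 2 now yields
$$D\ge3g-3-\binom{n+2}{2}-n(g-1)+(n-1)d=\rho+x.$$

*Case 2.* The space $\operatorname{Ext}^1(L,L')=H^0(L^2)^*$ has dimension $g-1$. For a class $\xi$ in it, the coboundary map
$$H^0(L)\to H^1(L')=H^0(L)^*$$
is the symmetric form $(s,s')\mapsto\xi(ss')$. So there is a subspace $U\subseteq\operatorname{Ext}^1(L,L')$ of dimension
$$\epsilon=g-1-\binom{a+1}{2}$$
on which the coboundary vanishes.

Put $b=\lceil(n+1)/2a\rceil$. Every $b\times b$ matrix with entries in $U$ defines an extension
$$0\to L'^{\oplus b}\to N\to L^{\oplus b}\to0$$
which is exact on global sections. Hence $N$ is spanned, $H^0(N^*)=0$ and $h^0(N)=2ab$. Its dual span fits in an exact sequence
$$0\to(M_L^*)^{\oplus b}\to F\to(M_{L'}^*)^{\oplus b}\to0.$$
By Lemma 1, $F$ is semistable of slope $\mu_0$ and $h^0(F)=2ab$.

There are no nonzero maps between $L$ and $L'$ in either direction. So the isomorphisms between the bundles $N$ are given exactly by the action of $GL_b\times GL_b$ on the matrices. We obtain a family $\mathcal F$ with
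$$m=2b(a-1),\qquad e=2b(g-1),\qquad\delta=(\epsilon-2)b^2.$$

The hypotheses give $(\mu_1-\mu_0)n>c$. By taking $c$ large we may therefore assume that $n$ is large in terms of $g$. Below, the implied constants depend only on $g$. We have
$$b=\frac n{2a}+O(1),\qquad n-m=\frac na+O(1),\qquad e=\frac{n(g-1)}a+O(1).$$
Also $a-1<g-1$, and
$$\frac dn<\mu_1<\frac{5g}{4a}<\frac{2(g-1)}a.$$
So (5) holds for large $n$.

In (6) we have $n(n-m)(g-1)-ne=n(g-1)(n-2ab)=O(n)$. Hence
$$D=\frac{\epsilon-2}{4a^2}\,n^2+\Bigl(1-\frac1a\Bigr)nd+O(n),\qquad\rho=nd-n^2+O(n).$$
Since $\mu_1=a+(\epsilon-2)/4a$, this gives
$$D-\rho=\frac na(\mu_1n-d)+O(n).$$
For $c$ large enough, $D\ge\rho+x$.

*The extra component.* In both cases we have shown that $\dim W^n_{n,d}\ge\rho+x$. Choosing $n+1$ independent sections of each bundle, we obtain an irreducible constructible set $Y\subseteq G_\alpha(n,d,n+1)$. It has dimension at least $\rho+x$ and is disjoint from $S_\alpha=S_\alpha(n,d,n+1)$.

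The dual span maps $S_\alpha$ injectively to $G^n_d$, which has dimension $\rho$ because $C$ is Petri. So $\overline{S_\alpha}\setminus S_\alpha$ has dimension less than $\rho$ and cannot contain $Y$. A component containing $Y$ therefore misses the open set $S_\alpha$. By Theorem 3 below, it contains no generically spanned pair.

*Reducibility.* Now let $C$ be general. By [9, Theorem 1.3], the dual span $(E,V)$ of a general point of $G^n_d$ has $E$ stable. So $S_\alpha$ is nonempty, and $G_\alpha(n,d,n+1)$ is reducible.

For $W^n_{n,d}$ it is enough to show that this $E$ has $h^0(E)=n+1$. A neighbourhood of $E$ in $W^n_{n,d}$ then consists of spanned bundles and has dimension at most $\rho$. As above, its closure cannot contain our unspanned family.

By [2, Theorem 3.1], the pairs of type $(n,d,n+1)$ whose sections span a subsheaf of full rank with no trivial summand form an irreducible variety. So it suffices to find one such pair with $h^0=n+1$. In both of our cases $n\ge3$ and $g+n\le d\le n(g-1)$.

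Let $A$ be a general line bundle of degree $g+n$. It is very ample, so $H^0(A)\otimes H^0(K)\to H^0(A\otimes K)$ is onto [10, Theorem 4.b.2]. Equivalently, $h^0(M_A^*)=n+1$. Now enlarge $M_A^*$ by $d-g-n$ general elementary transformations. Each one lowers $h^1$ by one and leaves $h^0$ unchanged, since $h^1$ stays positive. This gives the required pair. ∎

**Example 1.** Take $g=16$, $a=4$, $n=7$ and $d=36$. Then $\rho=120$ and $x=0$. The bundles $F$ have rank $6$, degree $30$ and eight sections, and $\delta\ge8$. Extending by a general line bundle of degree $6$ gives stable bundles depending on at least
$$1+8+16+96-1=120$$
parameters. So on a general curve of genus $16$, the locus $W^7_{7,36}$ has a second component besides the one birational to $G^7_{36}$.

**Example 2.** Take $g=100$ and $a=10$, so that $\mu_0=11$ and $\mu_1=221/20$. For $n=20b-1$ the count in case 2 is exact:
$$D-\rho=2b(221b-d).$$
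Conditions (5) hold for every $b\ge1$ and $11n<d\le221b$. So density fails in all these ranks and degrees.

## §3 A Nonexistence Result

We finish by showing that an extra component can arise only when the sections fail to span at the generic point. When the spanned subsheaf has no trivial summand, the count below is the one in [2, Theorem 4.2]. For small $\alpha$, trivial summands must also be considered.

**Theorem 3.** *Let $C$ be Petri. Every component of $G_\alpha(n,d,n+1)$ which contains a generically spanned pair contains a spanned pair.*

*Proof of Theorem 3.* Being generically spanned is an open condition, and every component has dimension at least $\rho$. So it is enough to show that the pairs which are generically spanned but not spanned depend on fewer than $\rho$ parameters.

Let $(E,V)$ be such a pair. Let $F\subsetneq E$ be the subsheaf spanned by $V$, and let $e<d$ be its degree. Any nonzero map $F\to\mathcal O_C$ is split by a section in $V$. Hence
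$$(F,V)=(\mathcal O_C,H^0(\mathcal O_C))^{\oplus u}\oplus(F_1,V_1),$$
where $H^0(F_1^*)=0$, the bundle $F_1$ has rank $r=n-u\ge1$, and $\dim V_1=r+1$.

The dual span of $(F_1,V_1)$ is a point of $G^r_e$. So
$$\rho_1:=g-(r+1)(g-e+r)\ge0,$$
and $(F_1,V_1)$ depends on at most $\rho_1$ parameters. The trivial summands increase the dimension of the automorphism group of the pair by $u^2+u(r+1)=u(n+1)$. The bundles $E\supseteq F$ of degree $d$ are parametrized by a Quot scheme of dimension $n(d-e)$.

For fixed $u$ and $e$, our pairs therefore depend on at most
$$\rho_1-u(n+1)+n(d-e)=\rho-\bigl[(d-e)-u(g-e+r)\bigr]$$
parameters. If $u=0$, the bracket is $d-e>0$. If $u>0$, the semistability of $E$ gives $e/r\le d/n$, that is, $d-e\ge ue/r$. The bracket is then at least
$$u\Bigl(\frac er-g+e-r\Bigr)=\frac{u(\rho_1+r)}r>0.\qquad∎$$

The Main Theorem thus shows that the extra components are invisible from the large-parameter moduli space, all of whose points are generically spanned. For other questions about these spaces, see [11].
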